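\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Sc}{\mathcal S}
\newcommand{\1}{\mathbf 1}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\scapro}[2]{\langle #1,#2\rangle}

\title{Infinitely divisible cylindrical measures\\ and the cotype of Banach spaces}
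\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Riedle described the infinitely divisible cylindrical measures on a Banach space by triplets of characteristics subject to a condition of negative-definiteness. We replace this condition by an explicit equation for the drift, which can be solved for every cylindrical L\'evy measure. A continuous solution exists for every continuous cylindrical L\'evy measure if and only if the space has finite cotype, and its optimal size is determined up to universal constants. In these spaces we obtain a L\'evy--Khintchine formula with a linear drift and a L\'evy--It\^o decomposition of every cylindrical L\'evy process. The integrability of the martingale part is characterised for all exponents between $1$ and $2$.
\end{abstract}

\section{Introduction}

Cylindrical L\'evy processes were developed by Applebaum and Riedle \cite{AR} as a model of non-Gaussian noise in infinite dimensions. Their laws, the infinitely divisible cylindrical measures, were classified by Riedle \cite{R}. On a Banach space $U$ such a measure has the characteristic function
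\begin{equation}\label{eq.LK}
 a\mapsto\exp\Big(ip(a)-\tfrac12 q(a)+\int_U\psi_h(\scapro{u}{a})\,\nu(du)\Big),
 \qquad \psi_h(s):=e^{is}-1-ih(s),
\end{equation}
where $h$ is a truncation function, $q$ is a quadratic form on $U^\ast$ and $\nu$ is a cylindrical L\'evy measure. The drift $p$ is in general not linear. According to the main theorem of that work \cite[Th.~3.10]{R}, for continuous $h$ such a triplet $(p,q,\nu)$ occurs precisely if $p$ vanishes at $0$, is continuous on finite-dimensional subspaces, and makes $a\mapsto -ip(a)-\int\psi_h(\scapro{u}{a})\,\nu(du)$ negative-definite.

The last condition ties $p$ to $\nu$ implicitly, and it leaves open which $\nu$ occur at all. Suitable drifts are constructed in \cite{R} in two cases: if $\nu$ has weak second moments, and if $\nu$ extends to a $\sigma$-finite Borel measure which is finite outside the unit ball. The non-linearity of the truncation has remained an obstacle since then. The theories of stochastic integration by Jakubowski and Riedle \cite{JR} and Bod\'o and Riedle \cite{BR}, and the recent work on evolution equations by Bod\'o, Cox, Jakubowski and Riedle \cite{BCJR}, are all designed to do without a L\'evy--It\^o decomposition. Kosmala and Riedle \cite[Sec.~4]{KR} obtain such a decomposition in Hilbert spaces for processes with independent coordinates, under an additional hypothesis on the coordinates.

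In this work we first show that negative-definiteness can be replaced by an explicit linear equation for $p$ (Theorem \ref{th.algebraic}). This step is elementary and close to the description of infinitely divisible processes by Maruyama \cite{Maruyama} and Rosi\'nski \cite{Ros}. The equation is always solvable. However, its solutions may all be discontinuous, whereas continuity is part of the definition of a cylindrical L\'evy process.

The main result, Theorem \ref{th.main}, settles this problem: every continuous cylindrical L\'evy measure belongs to a continuous infinitely divisible cylindrical measure if and only if $U$ has finite cotype. More precisely, let $d(U)$ be the best uniform bound for the drift of a normalised cylindrical L\'evy measure, and let $N(U)$ be the supremum of all $n$ such that $U$ contains a $2$-isomorphic copy of $\ell^n_\infty$. Then
\[
 \tfrac1{11}\log\big(N(U)+1\big)\le d(U)\le 202\log\big(N(U)+1\big)
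\]
for every non-zero Banach space $U$. No separability, approximation property or moment condition is assumed. In spaces without finite cotype, Corollary \ref{co.delta} decides which individual $\nu$ occur. The method leads to two further conclusions.

The first is a L\'evy--Khintchine formula of the classical shape. If $U$ has finite cotype, then $\nu$ is the sum of a finite part, which needs no compensation, and a part which can be compensated by the linear function $\scapro{u}{a}$ without truncation. The drift then becomes an arbitrary element of $U^{\ast\ast}$.

The second concerns processes. In a space of finite cotype, and only there, every cylindrical L\'evy process is the sum of a linear drift, a cylindrical Wiener process, a cylindrical L\'evy martingale and a cylindrical compound Poisson process (Corollary \ref{co.LevyIto}). For each $r\in[1,2]$ we identify the spaces in which the martingale can always be chosen with weak moments of order $r$. In particular, in Hilbert spaces it can always be chosen weakly square-integrable. This is consistent with the observation in \cite[Rem.~2.2]{JR} that cutting each real process at a fixed jump size destroys linearity, because we remove a different set of jumps.

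Our arguments come from the factorisation theory of Nikishin \cite{Nikishin}, Maurey \cite{Maurey} and Pisier \cite{Pisier}. The closest result there is due to Kalton and Montgomery-Smith \cite[Th.~4.4 and 4.5]{KMS}, who factor operators into $L^p$, $p<1$, through $L^1$ and $L^2$ under cotype assumptions on the dual of the domain. We claim no novelty for qualitative statements of this kind on finite measure spaces. What is needed here is a version for L\'evy measures with the optimal constant, and we prove it directly. The obstruction in spaces without finite cotype is the quasi-linear functional of Ribe \cite{Ribe}; see Kalton \cite{Kalton78,Kalton81} for such functionals and their connection with independent random variables.

\section{Preliminaries}

Throughout, $U\ne\{0\}$ is a real Banach space. For $a_1,\dots,a_n\in U^\ast$ put $\pi_{a_1,\dots,a_n}(u):=(\scapro{u}{a_1},\dots,\scapro{u}{a_n})$. The preimages of Borel sets $B\subseteq\R^n$ under these maps form the algebra $\Z(U)$, and those with $0\notin B$ form the class $\Z_\ast(U)$. A \emph{cylindrical probability measure} is a set function $\mu$ on $\Z(U)$ whose images under all $\pi_{a_1,\dots,a_n}$ are probability measures. By Bochner's theorem \cite[Ch.~VI.3]{Vak}, the characteristic functions $\phi_\mu$ are exactly the positive-definite functions on $U^\ast$ which equal $1$ at $0$ and are continuous on finite-dimensional subspaces. We call $\mu$ \emph{continuous} if $\phi_\mu$ is norm continuous, for which continuity at $0$ suffices. It is \emph{infinitely divisible} if it has cylindrical convolution roots of all orders.

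A \emph{cylindrical L\'evy measure} is a function $\nu\colon\Z_\ast(U)\to[0,\infty]$ whose images under all $\pi_{a_1,\dots,a_n}$ are L\'evy measures on $\R^n\setminus\{0\}$. This is the notion of \cite{R}, except that mass at the origin is disregarded, as in \cite{BR}. The \emph{total mass} of $\nu$ is $\sup_Z\nu(Z)$, and $\nu$ is \emph{finite} if its total mass is finite.

A \emph{truncation function} is a bounded measurable $h\colon\R\to\R$ with $h(s)=s$ near $0$. By \cite[Th.~3.4 and Le.~3.7]{R}, an infinitely divisible $\mu$ has unique \emph{cylindrical characteristics} $(p,q,\nu)_h$. Here $q$ is a non-negative quadratic form, the images of $\nu$ are the L\'evy measures of the images of $\mu$, and for all $t\in\R$, $a\in U^\ast$,
\begin{equation}\label{eq.onedim}
 \phi_\mu(ta)=\exp\Big(itp(a)-\tfrac12t^2q(a)+\int_U\big(e^{it\scapro{u}{a}}-1-ith(\scapro{u}{a})\big)\,\nu(du)\Big).
\end{equation}

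A \emph{representation} of $\nu$ consists of a measure space $(S,\Sc,m)$ and a linear map $T\colon U^\ast\to L^0_m(S,\Sc)$ such that
\[
 m\big((Ta_1,\dots,Ta_n)\in B\big)=\nu\big(\pi_{a_1,\dots,a_n}^{-1}(B)\big)\qquad\text{whenever }0\notin B.
\]
Representations exist. By \cite[Th.~2.8]{Ros}, every consistent family of finite-dimensional L\'evy measures is given, away from the origin, by the marginals of one measure on a product space. Thus we may take $S=\R^{U^\ast}$ with the product $\sigma$-algebra and $(Ta)(x)=x(a)$. This $T$ is linear, because the set on which a given linear relation fails corresponds to the empty cylindrical set. In any representation, $(Ta_1,\dots,Ta_n)$ lies almost everywhere in the range of $\pi_{a_1,\dots,a_n}$. Hence the restriction of $m$ to a set $A\in\Sc$ defines a cylindrical L\'evy measure $\nu_A$, and $\nu=\nu_A+\nu_{S\setminus A}$.

The symbol $\epsilon=(\epsilon_i)$ denotes a choice of signs, $E_\epsilon$ the average over all choices, and $r'$ the exponent conjugate to $r$. The space $U$ has \emph{cotype} $\rho\in[2,\infty)$ if
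\[
 \Big(\sum\norm{u_i}^\rho\Big)^{1/\rho}\le C_\rho\,E_\epsilon\Big\|\sum\epsilon_iu_i\Big\|
\]
for a constant $C_\rho$ and all finite families in $U$. Let $\rho(U)\in[2,\infty]$ be the infimum of these $\rho$. Let $N(U)$ be the supremum of all $n$ for which there are $u_1,\dots,u_n\in U$ with
\begin{equation}\label{eq.linfty}
 \tfrac12\norm{t}_\infty\le\Big\|\sum t_iu_i\Big\|\le\norm{t}_\infty\qquad\text{for all }t\in\R^n.
\end{equation}
The theorem of Maurey and Pisier \cite{MP} states that, if $U$ is infinite-dimensional, then for every $n$ there are vectors satisfying \eqref{eq.linfty} with $\norm{t}_{\rho(U)}$ in place of $\norm{t}_\infty$. In particular, $U$ has finite cotype if and only if $N(U)<\infty$.

\section{Cylindrical characteristics}

In this section $h$ is an arbitrary, possibly discontinuous, truncation function.

\begin{definition}
A function $p\colon U^\ast\to\R$ is a \emph{drift} for the cylindrical L\'evy measure $\nu$ if, for all $a,b\in U^\ast$ and $t\in\R$,
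\begin{equation}\label{eq.drift}
\begin{split}
 &p(ta+b)-tp(a)-p(b)\\
 &\qquad=\int_U\big(h(\scapro{u}{ta+b})-th(\scapro{u}{a})-h(\scapro{u}{b})\big)\,\nu(du).
\end{split}
\end{equation}
\end{definition}

The integrand is a bounded function of $\pi_{a,b}(u)$ which vanishes near the origin, so the integral exists. The same reason applies to the integrals in the next lemma.

\begin{lemma}\label{le.drift}
Every cylindrical L\'evy measure $\nu$ has a drift $p_0$. Its drifts are the functions $p_0+\ell$ with $\ell\colon U^\ast\to\R$ linear, and each of them satisfies
\begin{equation}\label{eq.relation}
 \sum_{i=1}^n\lambda_ip(a_i)=\int_U\sum_{i=1}^n\lambda_ih(\scapro{u}{a_i})\,\nu(du)
 \qquad\text{whenever }\sum_{i=1}^n\lambda_ia_i=0.
\end{equation}
\end{lemma}
\begin{proof}
Fix a Hamel basis $(e_j)$ of $U^\ast$ and define, for $a=\sum t_je_j$,
\[
 p_0(a):=\int_U\Big(h(\scapro{u}{a})-\sum t_jh(\scapro{u}{e_j})\Big)\,\nu(du).
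\]
The subtracted term is linear in $a$. Therefore $p_0$ satisfies \eqref{eq.relation}, of which \eqref{eq.drift} is a special case. A function $p$ solves \eqref{eq.drift} exactly if $p-p_0$ is linear, and adding a linear function preserves \eqref{eq.relation}.
\end{proof}

\begin{theorem}\label{th.algebraic}
For functions $p,q\colon U^\ast\to\R$ and $\nu\colon\Z_\ast(U)\to[0,\infty]$ the following are equivalent:
\begin{enumerate}
\item[{\rm (a)}] $(p,q,\nu)_h$ are the cylindrical characteristics of an infinitely divisible cylindrical probability measure;
\item[{\rm (b)}] $q$ is a non-negative quadratic form, $\nu$ is a cylindrical L\'evy measure and $p$ is a drift for $\nu$.
\end{enumerate}
In particular, every such pair $(q,\nu)$ occurs.
\end{theorem}
\begin{proof}
In both cases $q$ and $\nu$ are as in (b). Let $p_0$ and $(e_j)$ be as in the previous proof. For a linear function $\ell$, let $\Psi_\ell$ be the exponent in \eqref{eq.LK} formed with $p_0+\ell$. If $e_1,\dots,e_n$ are basis vectors and $a=\sum t_je_j$, then
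\begin{equation}\label{eq.Rn}
\begin{split}
 \Psi_\ell(a)={}&i\sum t_j\ell(e_j)-\tfrac12q(a)\\
 &+\int_{\R^n\setminus\{0\}}\Big(e^{i\sum t_jx_j}-1-i\sum t_jh(x_j)\Big)\,(\nu\circ\pi_{e_1,\dots,e_n}^{-1})(dx).
\end{split}
\end{equation}
This is the L\'evy--Khintchine exponent on $\R^n$ for the truncation $x\mapsto(h(x_j))_j$. By Bochner's theorem, $\exp(\Psi_\ell/k)$ is a cylindrical characteristic function for each $k\in\N$. Hence $\exp\Psi_\ell$ belongs to an infinitely divisible $\mu_\ell$, whose cylindrical L\'evy measure is $\nu$. Equation \eqref{eq.drift} with $b=0$ turns $\exp\Psi_\ell(ta)$ into the form \eqref{eq.onedim}. Thus $\mu_\ell$ has the characteristics $(p_0+\ell,q,\nu)_h$, and (b) implies (a).

Conversely, let $\mu$ have the characteristics $(p,q,\nu)_h$, and define $\ell$ by $\ell(e_j):=p(e_j)$. The exponent of $\mu\circ\pi_{e_1,\dots,e_n}^{-1}$ has the form \eqref{eq.Rn} with some vector in the linear term. The one-dimensional marginals show that this vector is $(p(e_j))_j$. Consequently $\mu=\mu_\ell$ and $p=p_0+\ell$.
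\end{proof}

\section{Continuous cylindrical characteristics}

From now on $h(s):=\max\{-1,\min\{s,1\}\}$. We write
\[
 k_\nu(a):=\int_U\big(\scapro{u}{a}^2\wedge1\big)\,\nu(du),\qquad
 \norm{\nu}:=\sup_{\norm{a}\le1}k_\nu(a),\qquad
 \norm{p}:=\sup_{\norm{a}\le1}\abs{p(a)}.
\]
Another truncation function would change $p(a)$ by at most a constant multiple of $k_\nu(a)$. As $h$ is odd, $p=0$ is a drift for every symmetric $\nu$.

\begin{definition}
A cylindrical L\'evy measure $\nu$ is \emph{continuous} if $k_\nu(a)\to0$ as $\norm{a}\to0$.
\end{definition}

In this case $\norm{\nu}<\infty$, since $k_\nu(ta)\le t^2k_\nu(a)$ for $t\ge1$. The next result is a variant of the criteria in \cite[Sec.~4]{R} which requires only boundedness of the drift.

\begin{theorem}\label{th.continuous}
For an infinitely divisible cylindrical probability measure $\mu$ with characteristics $(p,q,\nu)_h$ the following are equivalent:
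\begin{enumerate}
\item[{\rm (a)}] $\mu$ is continuous;
\item[{\rm (b)}] $\nu$ is continuous, $\norm{p}<\infty$, and $q(a)=\scapro{a}{Qa}$ for a bounded, positive, symmetric operator $Q\colon U^\ast\to U^{\ast\ast}$.
\end{enumerate}
\end{theorem}
\begin{proof}
For $t\in[0,1]$ we have $\abs{h(ts)-th(s)}\le(t\abs{s}\wedge1)\1_{\{\abs{s}>1\}}$. By \eqref{eq.drift} and dominated convergence, $t\mapsto p(ta)$ is continuous on $[0,1]$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq.scaling}
 \abs{p(ta)-tp(a)}\le\big(k_\nu(a)\,k_\nu(ta)\big)^{1/2}.
\end{equation}
Moreover, $\int\abs{\psi_h(\scapro{u}{a})}\,\nu(du)\le3k_\nu(a)$.

(b)$\Rightarrow$(a): By \eqref{eq.scaling}, $p(ta)\to0$ as $t\to0$, uniformly for $\norm{a}\le1$. Hence all three terms in the exponent of \eqref{eq.LK} tend to $0$ as $\norm{a}\to0$.

(a)$\Rightarrow$(b): As $\norm{a}\to0$,
\[
 \tfrac12q(a)+\int_U\big(1-\cos\scapro{u}{a}\big)\,\nu(du)=-\log\abs{\phi_\mu(a)}\to0.
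\]
Thus $q$ is bounded near $0$, and polarisation yields $Q$. Since $\int_0^1(1-\cos ts)\,dt\ge c\,(s^2\wedge1)$ for some $c>0$, also $k_\nu(a)\to0$. It follows that $e^{ip(a)}\to1$. Choose $\tau\in(0,1]$ with $e^{ip(a)}\ne-1$ for $\norm{a}\le\tau$. As $p$ is continuous along rays and $p(0)=0$, we have $\abs{p}<\pi$ on this ball. Now \eqref{eq.scaling} gives $\norm{p}\le(\pi+\norm{\nu})/\tau$.
\end{proof}

In particular, a continuous $\mu$ is always regularly continuous in the sense of \cite[Def.~4.3]{R}. The only remaining question is whether $\nu$ has a bounded drift. To answer it, define
\[
 \delta(\nu):=\sup\Big|\int_U\sum\lambda_ih(\scapro{u}{a_i})\,\nu(du)\Big|,
\]
where the supremum is over all finite families with $\norm{a_i}\le1$, $\sum\abs{\lambda_i}\le1$ and $\sum\lambda_ia_i=0$.

\begin{corollary}\label{co.delta}
The minimum of $\norm{p}$ over all drifts for $\nu$ equals $\delta(\nu)$. Hence $\nu$ belongs to a continuous infinitely divisible cylindrical probability measure if and only if $\nu$ is continuous and $\delta(\nu)<\infty$.
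\end{corollary}
\begin{proof}
By \eqref{eq.relation}, every drift satisfies $\norm{p}\ge\delta(\nu)$. Suppose that $\delta(\nu)<\infty$. Let $F$ be the space of finitely supported functions $\lambda$ on the unit ball of $U^\ast$ with the $\ell^1$-norm. Put $\sigma\lambda:=\sum\lambda(a)a$ and $P\lambda:=\sum\lambda(a)p_0(a)$. The restriction of $P$ to $\ker\sigma$ has norm $\delta(\nu)$ by \eqref{eq.relation}; let $\widetilde P$ be an extension to $F$ with the same norm. Then $\widetilde P-P=\ell\circ\sigma$ for a linear $\ell\colon U^\ast\to\R$, and $\abs{p_0(a)+\ell(a)}=\abs{\widetilde P\1_{\{a\}}}\le\delta(\nu)$ for $\norm{a}\le1$. The second claim follows from Theorems \ref{th.algebraic} and \ref{th.continuous}.
\end{proof}

\begin{example}\label{ex.ribe}
Let $u_1,\dots,u_n$ satisfy \eqref{eq.linfty} and put
\[
 \eta_n:=\sum_{i=1}^n\int_0^\infty\delta_{su_i}\,\frac{ds}{s^2},
\]
where $\delta_u$ is the Dirac measure at $u$. Then $k_{\eta_n}(a)=2\sum\abs{\scapro{u_i}{a}}\le2\norm{a}$. By the Hahn--Banach theorem there are $b_1,\dots,b_n$ in the unit ball of $U^\ast$ with $\scapro{u_i}{b_i}=\frac12$ and $\scapro{u_i}{b_j}=0$ for $i\ne j$. Let $\bar b$ be their mean. For any cylindrical L\'evy measure $\nu$ define
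\[
 \Lambda_n(\nu):=\int_U\Big(h(\scapro{u}{\bar b})-\frac1n\sum_{i=1}^nh(\scapro{u}{b_i})\Big)\,\nu(du).
\]
Then $\abs{\Lambda_n(\nu)}\le2\delta(\nu)$. Also $\abs{\Lambda_n(\nu)}\le2n\norm{\nu}$, because the integrand is bounded by $2$ and vanishes unless some $\abs{\scapro{u}{b_i}}$ exceeds $1$. We compute
\[
 \Lambda_n(\eta_n)=\frac n2\int_0^\infty\Big(h\big(\tfrac vn\big)-\tfrac1nh(v)\Big)\,\frac{dv}{v^2}=\tfrac12\log n,
\]
so that $\delta(\eta_n)\ge\frac14\log n$.

In $U=c_0$ the same computation applies, for every $n$, to the measure formed with the whole unit vector basis. This continuous cylindrical L\'evy measure therefore has no bounded drift. On finitely supported sequences its drifts are $-\sum a_i\log\abs{a_i}$ plus a linear function, which is essentially the functional of Ribe \cite{Ribe}.
\end{example}

\section{Cylindrical L\'evy measures and cotype}

For $r\in[1,2]$ let $\theta_r(s):=s^2\wedge\abs{s}^r$.

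\begin{definition}
An \emph{$r$-splitting} of $\nu$ is a pair $(\nu_0,\nu_1)$ of cylindrical L\'evy measures such that $\nu=\nu_0+\nu_1$, $\nu_0$ is finite, and
\begin{equation}\label{eq.split}
 \int_U\theta_r(\scapro{u}{a})\,\nu_1(du)<\infty\qquad\text{for all }a\in U^\ast.
\end{equation}
\end{definition}

\begin{lemma}\label{le.baire}
If $\nu$ is continuous, the integral in \eqref{eq.split} is bounded on bounded subsets of $U^\ast$.
\end{lemma}
\begin{proof}
In a representation of $\nu_1$, the function $G(a):=\int(\abs{Ta}-1)_+^r\,dm$ is finite, even and convex. It is lower semicontinuous by Fatou's lemma, since $a_n\to a$ implies $Ta_n\to Ta$ in measure. By Baire's theorem, $G$ is bounded near $0$. It remains to use $\theta_r(s)\le4(s^2\wedge1)+4(\abs{s}-1)_+^r$ and $\theta_r(ts)\le t^2\theta_r(s)$ for $t\ge1$.
\end{proof}

To construct splittings we fix a representation $(S,\Sc,m,T)$ of $\nu$ and prepare three lemmas. The first is Nikishin's exhaustion argument \cite{Nikishin}, arranged so that $m$ need not be $\sigma$-finite.

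\begin{lemma}\label{le.exhaust}
Let $B\in\Sc$, $\alpha\ge1$ and $K,t_0>0$. Suppose that
\[
 m\big(B\cap\{\max\nolimits_i\abs{Ta_i}>t_0\}\big)\le K
\]
for all finite families with $\sum\norm{a_i}^\alpha\le1$. Then there is a set $A\subseteq B$ with $m(A)\le K$ such that
\[
 m\big((B\setminus A)\cap\{\abs{Ta}>t\}\big)\le2K(t_0/t)^\alpha\qquad\text{for }\norm{a}\le1,\ t\ge t_0.
\]
\end{lemma}
\begin{proof}
Call a measurable set $E\subseteq B$ bad if there is $a$ with $\norm{a}\le1$ such that $\abs{Ta}>t_0$ almost everywhere on $E$ and $m(E)>2K\norm{a}^\alpha$. Then $m(E)\le K$, and so $\norm{a}^\alpha<\frac12$.

Let $E_1,\dots,E_n$ be disjoint bad sets with corresponding $a_1,\dots,a_n$. If $\sum_{i<n}\norm{a_i}^\alpha<\frac12$, then $\sum_{i\le n}\norm{a_i}^\alpha<1$. The hypothesis gives $\sum_{i\le n}m(E_i)\le K$, and hence $\sum_{i\le n}\norm{a_i}^\alpha<\frac12$. By induction, every finite disjoint family of bad sets has total measure at most $K$.

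A maximal disjoint family of bad sets is therefore countable, and its union $A$ satisfies $m(A)\le K$. By maximality, $(B\setminus A)\cap\{\abs{T(t_0a/t)}>t_0\}$ is not bad, which gives the estimate.
\end{proof}

\begin{lemma}\label{le.dual}
Let $a_1,\dots,a_n\in U^\ast$ and $\Lambda>0$ satisfy
\[
 \sum\scapro{u_i}{a_i}\le\Lambda\max_\epsilon\Big\|\sum\epsilon_iu_i\Big\|\qquad\text{for all }u_1,\dots,u_n\in U.
\]
Then there are $\lambda_\epsilon\ge0$ and $b_\epsilon\in U^\ast$, indexed by $\epsilon\in\{-1,1\}^n$, with $\sum\lambda_\epsilon\le\Lambda$, $\norm{b_\epsilon}\le1$ and
\[
 \max_i\abs{Ta_i}\le\Lambda+\sum_\epsilon\lambda_\epsilon(\abs{Tb_\epsilon}-1)_+\qquad m\text{-a.e.}
\]
\end{lemma}
\begin{proof}
The map $(\sum_i\epsilon_iu_i)_\epsilon\mapsto\sum_i\scapro{u_i}{a_i}$ is a functional of norm at most $\Lambda$ on a subspace of the $\ell_\infty$-sum of $2^n$ copies of $U$. Write a norm-preserving extension as $(\lambda_\epsilon b_\epsilon)_\epsilon$ with $\norm{b_\epsilon}\le1$ and $\sum\lambda_\epsilon\le\Lambda$. Then $a_i=\sum_\epsilon\epsilon_i\lambda_\epsilon b_\epsilon$, so that $\abs{Ta_i}\le\sum_\epsilon\lambda_\epsilon\abs{Tb_\epsilon}$ for every $i$.
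\end{proof}

The third lemma uses the blocking argument of James \cite{James}.

\begin{lemma}\label{le.james}
Let $N:=N(U)<\infty$ and $n:=16(N+1)^{10}$. Then
\[
 \sum_{i=1}^n\norm{u_i}\le\frac n8\max_\epsilon\Big\|\sum_{i=1}^n\epsilon_iu_i\Big\|\qquad\text{for all }u_1,\dots,u_n\in U.
\]
\end{lemma}
\begin{proof}
We claim that any $(N+1)^k$ vectors satisfy
\[
 \min_i\norm{u_i}\le(3/4)^k\max_\epsilon\Big\|\sum\epsilon_iu_i\Big\|.
\]
For $k=1$, suppose that the maximum is $1$ and that all $\norm{u_i}>\frac34$. By convexity, $\norm{\sum t_iu_i}\le\norm{t}_\infty$. If $\abs{t_j}=\norm{t}_\infty=1$, then
\[
 \Big\|\sum t_iu_i\Big\|\ge2\norm{u_j}-\Big\|t_ju_j-\sum_{i\ne j}t_iu_i\Big\|\ge\tfrac12.
\]
This is \eqref{eq.linfty} for $N+1$ vectors, a contradiction. To pass from $k$ to $k+1$, form $N+1$ blocks of $(N+1)^k$ vectors and choose in each block a signed sum of maximal norm. Apply the case $k=1$ to these sums, and then the induction hypothesis to the block whose sum has the least norm.

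Now take $n$ vectors with $\max_\epsilon\norm{\sum\epsilon_iu_i}\le1$. This bound passes to subfamilies, and $(3/4)^{10}<1/16$. Thus fewer than $n/16$ of the vectors have norm above $1/16$, and none has norm above $1$.
\end{proof}

\begin{proposition}\label{pr.key}
If $N:=N(U)<\infty$ and $\norm{\nu}\le1$, then there is $A\in\Sc$ with $m(A)\le4$ and
\[
 \int_{S\setminus A}(\abs{Ta}-1)_+\,dm\le196\log(N+1)\qquad\text{for all }\norm{a}\le1.
\]
\end{proposition}
\begin{proof}
Let $n$ be as in Lemma \ref{le.james}, so that $2^{14}\le n\le(N+1)^{14}$, and put $K:=2^{n+2}$.

\emph{Step 1: a weak estimate.} Let $\sum\norm{a_i}\le1$. At a point where $\max_i\abs{Ta_i}>1$, at least half of all choices of signs give $\abs{\sum\epsilon_iTa_i}>1$. Hence
\[
 m(\max\nolimits_i\abs{Ta_i}>1)\le2E_\epsilon k_\nu\Big(\sum\epsilon_ia_i\Big)\le2.
\]
Lemma \ref{le.exhaust} provides a set $S_0$ with $m(S\setminus S_0)\le2$ and
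\begin{equation}\label{eq.weak}
 m\big(S_0\cap\{\abs{Ta}>t\}\big)\le4/t\qquad\text{for }\norm{a}\le1,\ t\ge1.
\end{equation}
For measurable $B\subseteq S_0$ and $R\ge1$ put
\[
 M(B,R):=\sup_{\norm{a}\le1}\int_B\big((\abs{Ta}\wedge R)-1\big)_+\,dm.
\]
Integration of \eqref{eq.weak} gives $M(B,R)\le4\log R$.

\emph{Step 2: a contraction.} We show that for $B\subseteq S_0$, $R\ge1$ and $s\ge n$ there is $B'\subseteq B$ with
\begin{equation}\label{eq.step}
 m(B\setminus B')\le\frac{4n}{s},\qquad M(B',R)\le\tfrac14M(B,KR)+4\log s+1.
\end{equation}
Put $f_a:=((\abs{Ta}\wedge R)-s)_+$ and $H(C):=\sup_{\norm{a}\le1}\int_Cf_a\,dm$, which is finite for $C\subseteq S_0$. Starting from $B_0:=B$, choose $a_1,\dots,a_n$ in the unit ball and sets $B_1,\dots,B_n$ successively by
\[
 \int_{B_{k-1}}f_{a_k}\,dm\ge\tfrac12H(B_{k-1}),\qquad B_k:=B_{k-1}\cap\{\abs{Ta_k}\le s\}.
\]
The set $B':=B_n$ satisfies the first inequality in \eqref{eq.step} by \eqref{eq.weak}. Since $f_{a_k}$ vanishes on $B_k$,
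\begin{equation}\label{eq.greedy}
 \frac n2H(B')\le\sum_{k=1}^n\int_{B_{k-1}\setminus B_k}f_{a_k}\,dm\le\int_B\max_kf_{a_k}\,dm.
\end{equation}
By Lemma \ref{le.james}, Lemma \ref{le.dual} applies to $a_1,\dots,a_n$ with $\Lambda=n/8\le s$. For the resulting $\lambda_\epsilon$ and $b_\epsilon$ let $E:=B\cap\{\max_\epsilon\abs{Tb_\epsilon}>KR\}$. Then $m(E)\le2^n\cdot4/(KR)=1/R$ by \eqref{eq.weak}. On $E$ we have $\max_kf_{a_k}\le R$, while on $B\setminus E$,
\[
 \max_kf_{a_k}\le\sum_\epsilon\lambda_\epsilon\big((\abs{Tb_\epsilon}\wedge KR)-1\big)_+.
\]
The right side of \eqref{eq.greedy} is thus at most $1+\frac n8M(B,KR)$, and so $H(B')\le1+\frac14M(B,KR)$. Finally, $M(B',R)\le M(B',s)+H(B')$, which proves \eqref{eq.step}.

\emph{Step 3: iteration.} Fix $R\ge1$ and $J\in\N$, and put $C_J:=S_0$. For $j=J-1,\dots,0$, obtain $C_j$ from $C_{j+1}$ by Step 2, with $K^jR$ in place of $R$ and with $s=2^{j+3}n$. Then $m(S_0\setminus C_0)\le\sum_j2^{-j-1}\le1$ and
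\begin{align*}
 M(C_0,R)&\le4^{-J}\cdot4\log(K^JR)+\sum_{j=0}^\infty4^{-j}\big(4\log(2^{j+3}n)+1\big)\\
 &\le4^{1-J}\log(K^JR)+\tfrac{16}3\log n+14.
\end{align*}
The first term tends to $0$ as $J\to\infty$, and $14<\frac53\log n$. Hence for every $R$ there is $A_R\subseteq S_0$ with $m(A_R)\le1$ and $M(S_0\setminus A_R,R)\le7\log n$.

\emph{Step 4: removing the truncation.} A subsequence of $(\1_{A_R})_{R\in\N}$ converges weakly in $L^2_m$ to a function $w$ with $0\le w\le1$ and $\int w\,dm\le1$. For $\norm{a}\le1$ and $R_0\ge1$, the function $f:=\1_{S_0}((\abs{Ta}\wedge R_0)-1)_+$ lies in $L^1_m\cap L^2_m$. It satisfies $\int(1-\1_{A_R})f\,dm\le7\log n$ for all $R\ge R_0$. Letting first $R$ and then $R_0$ tend to infinity gives
\[
 \int_{S_0}(1-w)(\abs{Ta}-1)_+\,dm\le7\log n\le98\log(N+1).
\]
The set $A:=(S\setminus S_0)\cup\{w>\frac12\}$ has the required properties.
\end{proof}

Define
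\[
 d(U):=\sup\{\delta(\nu):\ \nu\text{ continuous},\ \norm{\nu}\le1\}.
\]
By Corollary \ref{co.delta}, this is the least constant such that every continuous $\nu$ has a drift with $\norm{p}\le d(U)\norm{\nu}$.

\begin{theorem}\label{th.main}
For every Banach space $U\ne\{0\}$,
\begin{equation}\label{eq.sharp}
 \tfrac1{11}\log\big(N(U)+1\big)\le d(U)\le202\log\big(N(U)+1\big),
\end{equation}
and the following are equivalent:
\begin{enumerate}
\item[{\rm (a)}] $U$ has finite cotype;
\item[{\rm (b)}] every continuous cylindrical L\'evy measure has a $1$-splitting;
\item[{\rm (c)}] every continuous cylindrical L\'evy measure belongs to a continuous infinitely divisible cylindrical probability measure.
\end{enumerate}
If $(\nu_0,\nu_1)$ is a $1$-splitting of a continuous $\nu$, then the continuous infinitely divisible cylindrical probability measures with cylindrical L\'evy measure $\nu$ are exactly those given by
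\begin{equation}\label{eq.linearLK}
\begin{split}
 \phi_\mu(a)=\exp\Big(&i\scapro{a}{\gamma}-\tfrac12\scapro{a}{Qa}+\int_U\big(e^{i\scapro{u}{a}}-1\big)\,\nu_0(du)\\
 &+\int_U\big(e^{i\scapro{u}{a}}-1-i\scapro{u}{a}\big)\,\nu_1(du)\Big),
\end{split}
\end{equation}
where $\gamma\in U^{\ast\ast}$ and the bounded, positive, symmetric operator $Q\colon U^\ast\to U^{\ast\ast}$ are arbitrary.
\end{theorem}
\begin{proof}
(a)$\Rightarrow$(b): After multiplying $\nu$ by a constant we may assume $\norm{\nu}\le1$. With $A$ from Proposition \ref{pr.key}, the pair $(\nu_A,\nu_{S\setminus A})$ is a $1$-splitting.

(b)$\Rightarrow$(c): Given a $1$-splitting of a continuous $\nu$, put
\[
 p_\ast(a):=\int_Uh(\scapro{u}{a})\,\nu_0(du)+\int_U\big(h(\scapro{u}{a})-\scapro{u}{a}\big)\,\nu_1(du).
\]
The linear terms cancel in \eqref{eq.drift}, so $p_\ast$ is a drift for $\nu$. As $\abs{h(s)-s}=(\abs{s}-1)_+$, Lemma \ref{le.baire} gives $\norm{p_\ast}<\infty$. By Lemma \ref{le.drift}, the bounded drifts are the functions $p_\ast+\gamma$ with $\gamma\in U^{\ast\ast}$. Theorems \ref{th.algebraic} and \ref{th.continuous} now yield (c), and substitution in \eqref{eq.LK} yields \eqref{eq.linearLK}.

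(c)$\Rightarrow$(a): Suppose that $N(U)=\infty$. Then $\eta_n$ and $\Lambda_n$ from Example \ref{ex.ribe} exist for all $n$. The functionals $c\mapsto\sum_jc_j\Lambda_n(\eta_j)$ on $\ell^1$ have norms between $\frac12\log n$ and $4n$. By the Banach--Steinhaus theorem they are unbounded at some $c\in\ell^1$. Passing to the positive or negative part, we may assume $c\ge0$. The measure $\nu:=\sum c_j\eta_j$ satisfies $k_\nu(a)\le2\norm{c}_1\norm{a}$, so it is continuous. But $\delta(\nu)\ge\frac12\sup_n\abs{\Lambda_n(\nu)}=\infty$, and (c) fails by Corollary \ref{co.delta}.

It remains to prove \eqref{eq.sharp}. Let $N:=N(U)$. If $N<\infty$ and $\norm{\nu}\le1$, the splitting from Proposition \ref{pr.key} gives
\[
 \norm{p_\ast}\le4+196\log(N+1)\le202\log(N+1).
\]
For the lower bound, the measures $\frac12\eta_n$ show that $d(U)\ge\frac18\log N$. Next choose $u$ and $a$ with $\norm{a}=1$ and $\norm{u}=\scapro{u}{a}=2$, and let $\nu$ be the Dirac measure at $u$. The relation $\frac23\cdot\frac a2-\frac13a=0$ gives $d(U)\ge\frac23h(1)-\frac13h(2)=\frac13$. Altogether,
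\[
 \log(N+1)\le\log2+\log N\le(3\log2+8)\,d(U)\le11\,d(U).\qedhere
\]
\end{proof}

\begin{remark}
Estimate \eqref{eq.sharp} is also informative in finite dimensions. For every norm on $\R^n$ the drift can be chosen with $\norm{p}\le202\log(n+1)\norm{\nu}$, and for the maximum norm this order cannot be improved.
\end{remark}

\section{Moments and the L\'evy--It\^o decomposition}

We now determine how much integrability can be achieved for $\nu_1$. An operator $V$ between Banach spaces is \emph{$2$-summing} if there is a constant $C$ with
\[
 \sum\norm{Vx_i}^2\le C^2\sup_{\norm{x^\ast}\le1}\sum\scapro{x_i}{x^\ast}^2
\]
for all finite families. By a theorem of Maurey, every bounded operator from $c_0$ into a space of cotype $2$ is $2$-summing; see \cite[Th.~11.14]{DJT}.

\begin{theorem}\label{th.moments}
For $r\in[1,2]$ the following are equivalent:
\begin{enumerate}
\item[{\rm (a)}] every continuous cylindrical L\'evy measure on $U$ has an $r$-splitting;
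\item[{\rm (b)}] every symmetric continuous cylindrical L\'evy measure on $U$ has an $r$-splitting;
\item[{\rm (c)}] if $r<2$, the space $U$ has cotype $\rho$ for some $\rho<r'$; if $r=2$, every bounded operator $c_0\to U$ is $2$-summing.
\end{enumerate}
In this case, every representation of a continuous $\nu$ contains sets $A$ of arbitrarily small measure such that $(\nu_A,\nu_{S\setminus A})$ is an $r$-splitting.
\end{theorem}
\begin{proof}
(c)$\Rightarrow$(a): It suffices to find, for $\norm{\nu}\le1$, a suitable set $A$ whose measure is bounded by a constant $C=C(U,r)$. Indeed, let $\nu$ be continuous and $\kappa>0$. Choose $\tau>0$ with $k_\nu(a)\le\kappa$ for $\norm{a}\le\tau$, and apply this result to $(S,\Sc,m/\kappa,\tau T)$. We obtain an $r$-splitting with $m(A)\le C\kappa$.

If $r=2$, the closed graph theorem gives a constant $K$ such that every operator $V\colon\ell_\infty^k\to U$ is $2$-summing with constant $K\norm{V}$. In particular, $N(U)\le4K^2$. Hence $N(U)<\infty$ in all cases. Proposition \ref{pr.key} gives a set $B$ with $m(S\setminus B)\le4$ and
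\[
 \int_B(\abs{Ta}-1)_+\,dm\le M:=196\log(N(U)+1)\qquad\text{for }\norm{a}\le1.
\]

Let $r<2$, and suppose that $\sum\norm{a_i}^{\rho'}\le1$. By H\"older's inequality and cotype $\rho$, Lemma \ref{le.dual} applies with $\Lambda=C_\rho$. Chebyshev's inequality then gives $m(B\cap\{\max_i\abs{Ta_i}>2C_\rho\})\le M$. By Lemma \ref{le.exhaust}, after removing from $B$ a set of measure at most $M$, the tails of each $Ta$ are of order $t^{-\rho'}$. Since $\rho'>r$, we have an $r$-splitting.

Let $r=2$. We use the standard consequence of (c) that every bounded $V\colon U^\ast\to L^1_m$ satisfies
\begin{equation}\label{eq.twoconvex}
 \int\Big(\sum\abs{Va_i}^2\Big)^{1/2}dm\le K\norm{V}\Big(\sum\norm{a_i}^2\Big)^{1/2}.
\end{equation}
To see this, take finitely many simple functions $g_i$ with $\sum g_i^2\le1$. They lie in a copy of some $\ell_\infty^k$ spanned by indicator functions. By local reflexivity, the constant $K$ also serves for operators $\ell^k_\infty\to U^{\ast\ast}$. Hence $\sum\norm{V^\ast g_i}^2\le K^2\norm{V}^2$, and \eqref{eq.twoconvex} follows by taking the supremum of $\sum\int g_iVa_i\,dm$.

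Let $\mathcal F\subseteq L^1_m\cap L^2_m$ be the convex hull of the functions $\1_B(\abs{Ta}^2\wedge R)$ with $\norm{a}\le1$ and $R\ge1$. For a convex combination $f=\sum\lambda_i\1_B(\abs{Ta_i}^2\wedge R_i)$, put $g:=f^{1/2}\wedge1$ and $I:=\int g^2\,dm<\infty$. From $\abs{Ta}=(\abs{Ta}\wedge1)+(\abs{Ta}-1)_+$ we see that $Va:=g\,Ta$ maps into $L^1_m$ with $\norm{V}\le I^{1/2}+M$. Applying \eqref{eq.twoconvex} to the vectors $\lambda_i^{1/2}a_i$ gives
\[
 I\le\int gf^{1/2}\,dm\le K(I^{1/2}+M),\qquad\text{and so}\qquad I\le I_0:=K^2+2KM.
\]
The set $\mathcal W:=\{w\in L^2_m:\ 0\le w\le1,\ \int w\,dm\le I_0\}$ is convex and weakly compact. For each $f\in\mathcal F$, the function $w=\1_{\{f>1\}}$ lies in $\mathcal W$ and satisfies $\int(1-w)f\,dm\le I_0$. This integral is affine in each variable and weakly continuous in $w$. By the minimax theorem \cite{Sion}, a single $w\in\mathcal W$ satisfies the inequality for all $f\in\mathcal F$. The set $A:=(S\setminus B)\cup\{w>\frac12\}$ has measure at most $4+2I_0$, and $\int_{S\setminus A}\abs{Ta}^2\,dm\le2I_0$ for $\norm{a}\le1$.

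(a)$\Rightarrow$(b) is clear.

(b)$\Rightarrow$(c) for $r<2$: If (c) fails, then $U$ is infinite-dimensional and $\rho(U)\ge r'$. By the Maurey--Pisier theorem, for each $n$ there are $u_1,\dots,u_n$ with $\frac12\norm{t}_\infty\le\norm{\sum t_iu_i}\le\norm{t}_{r'}$. Thus $\sum\abs{\scapro{u_i}{a}}^r\le\norm{a}^r$, and there are biorthogonal functionals $a_1,\dots,a_n$ of norm at most $2$. The measures
\[
 \zeta_n:=\sum_{i=1}^n\int_\R\delta_{su_i}\,\frac{ds}{\abs{s}^{1+r}}
\]
satisfy $k_{\zeta_n}(a)\le c_r\norm{a}^r$ with $c_r$ independent of $n$. Hence $\nu:=\sum_j2^{-j}\zeta_{n_j}$, where $n_j:=2^{4^j}$, is symmetric and continuous.

Suppose that $(\nu_0,\nu_1)$ is an $r$-splitting of $\nu$, and let $K$ be the total mass of $\nu_0$. Fix $j$ and $n=n_j$. The $n$ sets
\[
 Z_i:=\{u:\ \scapro{u}{a_i}\ne0,\ \scapro{u}{a_l}=0\text{ for }l\ne i\}
\]
are disjoint, so $\nu_0(Z_i)\le K/n$ for some $i$. For this $i$ and all $t\ge1$,
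\[
 \nu_1\big(\abs{\scapro{u}{a_i}}>t\big)\ge\nu_1\big(Z_i\cap\{\abs{\scapro{u}{a_i}}>t\}\big)\ge2^{-j}t^{-r}-K/n.
\]
Integration against $rt^{r-1}\,dt$ over $[1,n^{1/r}]$ gives $\int\theta_r(\scapro{u}{a_i})\,\nu_1(du)\ge2^j\log2-K$. For large $j$ this contradicts Lemma \ref{le.baire}.

(b)$\Rightarrow$(c) for $r=2$: Let $V\colon c_0\to U$ be bounded, and let $u_i$ be the images of the unit vectors; we omit the indices with $u_i=0$. The symmetric measure $\nu:=\sum_i\int_\R\delta_{su_i}s^{-2}\,ds$ satisfies $k_\nu(a)\le4\norm{V}\norm{a}$. Take a $2$-splitting in which $\nu_0$ has total mass $K$ and, by Lemma \ref{le.baire}, $\int\scapro{u}{a}^2\,\nu_1(du)\le C$ for $\norm{a}\le1$.

Fix $n$. Choose $a_1,\dots,a_l$ in the unit ball with $\norm{u}\le2\max_j\abs{\scapro{u}{a_j}}$ on the span of $u_1,\dots,u_n$, and write $\pi:=\pi_{a_1,\dots,a_l}$. Let $w$, with values in $[0,1]$, be a density of $\nu_0\circ\pi^{-1}$ with respect to $\nu\circ\pi^{-1}$. For $i\le n$ put
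\[
 x_i:=\int_0^\infty w(s\pi u_i)\,\frac{ds}{s^2},\qquad y_i:=\int_0^\infty\big(1-w(s\pi u_i)\big)\,ds.
\]
Then $\sum x_i\le K$ and $\sum_iy_i\scapro{u_i}{a_j}^2\le C$ for all $j$. In particular, all $x_i$ and $y_i$ are finite. Since $s^{-2}$ is decreasing, $x_i\ge\int_{y_i}^\infty s^{-2}\,ds$, that is, $x_iy_i\ge1$. The Cauchy--Schwarz inequality yields $\norm{\sum t_iu_i}^2\le4C\sum x_it_i^2$. Thus the restriction of $V$ to $\ell_\infty^n$ is $2$-summing with constant $2(CK)^{1/2}$, independently of $n$. Hence $V$ is $2$-summing.
\end{proof}

A \emph{cylindrical L\'evy process} is a family of continuous linear maps $L(t)\colon U^\ast\to L^0_P(\Omega)$, $t\ge0$, such that $(L(t)a_1,\dots,L(t)a_n)_{t\ge0}$ is a L\'evy process for all $a_1,\dots,a_n\in U^\ast$. We call it \emph{compound Poisson} if all these processes are constant between the arrival times of one Poisson process.

\begin{corollary}\label{co.LevyIto}
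Let $r\in[1,2]$. The space $U$ satisfies condition {\rm (c)} of Theorem \ref{th.moments} if and only if every cylindrical L\'evy process $L$ in $U$ has a decomposition
\[
 L(t)a=t\scapro{a}{\gamma}+W(t)a+M(t)a+J(t)a\qquad P\text{-a.s.\ for all }t\ge0,\ a\in U^\ast,
\]
where $\gamma\in U^{\ast\ast}$, and $W$, $M$, $J$ are independent cylindrical L\'evy processes on the given probability space such that:
\begin{enumerate}
\item[{\rm (i)}] $W$ is centred Gaussian;
\item[{\rm (ii)}] $M$ has no Gaussian part, $E\abs{M(t)a}^r<\infty$ and $E[M(t)a]=0$;
\item[{\rm (iii)}] $J$ is compound Poisson.
\end{enumerate}
In this case the intensity of $J$ can be made arbitrarily small.
\end{corollary}
\begin{proof}
Assume (c). The cylindrical L\'evy measure $\nu$ of $L(1)$ is continuous by Theorem \ref{th.continuous}. Represent it on $S=\R^{U^\ast}$ and take a set $A$ of small measure from Theorem \ref{th.moments}. This set depends only on the coordinates in a countable set $\Gamma\subseteq U^\ast$. Enlarge $\Gamma$ so that $m(A\cap\{x|_\Gamma\ne0\})$ is maximal among countable sets. Then every $Ta$ vanishes almost everywhere on $A\cap\{x|_\Gamma=0\}$, and we may discard this part. Thus $A=\{x|_\Gamma\in A'\}$ for a Borel set $A'\subseteq\R^\Gamma\setminus\{0\}$.

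Let $\{a_j\}\supseteq\Gamma$ be countable and take c\`adl\`ag versions of the processes $L(\cdot)a_j$. Choose $c_j>0$ with $P(c_j\sup_{t\le j}\abs{L(t)a_j}>2^{-j})\le2^{-j}$. By the Borel--Cantelli lemma, $(c_jL(t)a_j)_j$ is a L\'evy process in $\ell^2$. Its L\'evy measure is, away from $0$, the image of $m$ under $(c_jTa_j)_j$, as the finite-dimensional projections show. By the L\'evy--It\^o decomposition in Hilbert spaces \cite[Ch.~4]{PZ}, its jumps form a Poisson random measure, and the process is the sum of a drift, an independent Wiener process and integrals with respect to that measure.

In particular, the times $\tau_1<\tau_2<\cdots$ at which the jump $(\Delta L(t)a)_{a\in\Gamma}$ lies in $A'$ are the arrival times of a Poisson process with intensity $m(A)$. They do not depend on the choice of $\{a_j\}$. Put
\[
 J(t)a:=\sum_{\tau_k\le t}\Delta L(\tau_k)a,
\]
and let $W(\cdot)a$ be the Brownian part of $L(\cdot)a$. Both are linear in $a$, the latter by uniqueness of the Brownian part. Restrictions of a Poisson random measure to disjoint sets are independent, and $\{a_j\}$ may contain any given finite set. Therefore $W$, $J$ and $Y:=L-W-J$ are independent, and $Y$ has no Gaussian part and the cylindrical L\'evy measure $\nu_{S\setminus A}$.

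A real L\'evy process has moments of order $r$ exactly if $\abs{s}^r\1_{\{\abs{s}>1\}}$ is integrable with respect to its L\'evy measure \cite[Th.~25.3]{Sato}. So we may define $\scapro{a}{\gamma}:=E[Y(1)a]$ and $M(t):=Y(t)-t\gamma$, and (ii) holds. The characteristic functions of $W(t)$, $J(t)$ and $M(t)$ are continuous by Theorem \ref{th.main}, being of the form \eqref{eq.linearLK}. Hence these maps are continuous into $L^0_P(\Omega)$. As $L(1)$ is continuous, so is $\gamma$.

Conversely, let $\nu$ be symmetric and continuous. By Theorems \ref{th.algebraic} and \ref{th.continuous}, $(0,0,t\nu)_h$, $t\ge0$, are the characteristics of a convolution semigroup of continuous cylindrical measures. Kolmogorov's extension theorem gives a corresponding cylindrical L\'evy process. If it has a decomposition as stated, then the cylindrical L\'evy measures of $J(1)$ and $M(1)$ form an $r$-splitting of $\nu$. Theorem \ref{th.moments} now gives (c).
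\end{proof}

\begin{example}
In Hilbert spaces, and in $L^s$ for $1\le s\le2$, every cylindrical L\'evy process has the above decomposition with a weakly square-integrable martingale $M$. In $L^s[0,1]$ with $2<s<\infty$, the attainable exponents are exactly $1\le r<s/(s-1)$. In $c_0$ and $C[0,1]$ there are symmetric cylindrical L\'evy processes without such a decomposition even for $r=1$.
\end{example}

\end{document}
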